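# Polylogarithmically Many States Suffice in Half-Duplex Relay Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardone, Tuninetti and Knopp proved that the approximate capacity $C'$ of a network with $N$ half-duplex relays is attained by a schedule with at most $N+1$ listen/transmit states. We prove that $O(\varepsilon^{-4}\log(1/\varepsilon)\log^8N)$ states attain $(1-\varepsilon)C'$, for every topology, all channel gains and any number of antennas. For networks of bounded depth, including diamond networks, the number of states does not depend on $N$. In Gaussian networks with a single-antenna source and polynomially bounded SNR, polylogarithmically many states come within one bit of $C'$. We also show that $N+1$ cannot be lowered if a constant gap is required at every SNR.

## 1. Known results

Brahma, Özgür and Fragouli [2] conjectured that $N+1$ of the $2^N$ states suffice in Gaussian diamond networks. Cardone, Tuninetti and Knopp [1, Theorem 1] proved this for every topology, assuming independent noises and independent inputs. Their examples are Gaussian networks with any number of antennas, linear deterministic networks and wireless erasure networks. In the Gaussian case their schedules are optimal to within $1.96$ bits per antenna.

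Later work found such schedules explicitly for line networks [4] and under conditions on the channel gains [5]. For single-antenna diamond networks, two states attain approximately half of the capacity [3], and some $k$ of the $N$ relays retain a fraction $k/N$ of $C'$ [6]. For arbitrary topologies I know of no earlier bound that is sublinear in $N$, even for attaining a constant fraction of $C'$.

General sparsification theorems for sums of submodular functions do not give one. On $n$ elements they keep $\widetilde O(n/\varepsilon^2)$ summands in the symmetric case [7] and $O(n^2\log n/\varepsilon^2)$ in general [8].

## 2. Model and new results

Let $V$ be a set of $n\ge2$ nodes, and write $\bar S=V\setminus S$. Node $v$ has a finite set $A_v$ of antennas, and $A_U=\bigcup_{v\in U}A_v$.

A *linking function* (cf. [9, 10]) is a real function $r(X,Y)$ of two subsets of a finite set such that

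- **(L1)** $r(X,\emptyset)=r(\emptyset,Y)=0$;
- **(L2)** $r$ is nondecreasing in each argument;
- **(L3)** $r(X,Y)+r(X',Y')\ge r(X\cup X',Y\cap Y')+r(X\cap X',Y\cup Y')$.

A *linking network* is given by a linking function $r$ on $A_V$. A *state* is the set $\sigma\subseteq A_V$ of transmitting antennas; the others listen. Define
$$\rho(U,W)=r(A_U,A_W),\qquad \rho_\sigma(U,W)=r(A_U\cap\sigma,\;A_W\setminus\sigma),$$
$$f(S)=\rho(S,\bar S),\qquad f_\sigma(S)=\rho_\sigma(S,\bar S).$$
Both $\rho$ and $\rho_\sigma$ are linking functions on $V$. The full-duplex value $f(S)$ is at least $f_\sigma(S)$.

A *schedule* $\lambda$ is a probability distribution on states. Its number of states is the size of its support. An *$s$–$t$ cut* is a set $S$ with $s\in S$ and $t\notin S$. Put
$$f_\lambda=\mathbb E_{\sigma\sim\lambda}f_\sigma,\qquad R_{st}(\lambda)=\min_{s\text{–}t\text{ cuts }S}f_\lambda(S),\qquad C'=\max_\lambda R_{st}(\lambda).$$
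Everything below holds whether the antennas of a node switch together or independently.

**This covers the network classes of [1].** Let $y=Hx+z$, with inputs and noises independent across antennas. With $\mathcal H$ denoting entropy or differential entropy, set
$$r(X,Y)=I(x_X;y_Y\mid x_{X^c})=\mathcal H(y_Y,x_{X^c})-\mathcal H(x_{X^c})-\mathcal H(z_Y).$$
(L1) is clear and (L2) follows from the chain rule and independence. (L3) holds because joint entropy is submodular and the last two terms are modular.

In Gaussian networks $r(X,Y)=\log_2\det(I+H_{Y,X}H_{Y,X}^*)$, with the fixed input powers absorbed into $H$. In linear deterministic networks $r(X,Y)=\operatorname{rank}H_{Y,X}$. Averaging over a random $H$ gives wireless erasure and ergodic fading networks.

Known inputs can be subtracted, so $f_\sigma(S)$ is the cut-set mutual information in state $\sigma$. Making $s$ always transmit and $t$ always listen cannot decrease $R_{st}$. Thus $C'$ is the approximate capacity of [1], with $n=N+2$.

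Throughout, $0<\varepsilon\le1/2$ and implied constants are absolute.

**Theorem 1.** For every schedule $\lambda$ of a linking network there is a schedule $\lambda'$ with
$$O\big(\varepsilon^{-4}\log(1/\varepsilon)\,\log^8 n\big)$$
states such that $R_{st}(\lambda')\ge(1-\varepsilon)R_{st}(\lambda)$ for all pairs $s\ne t$ simultaneously. In particular, this many states attain $(1-\varepsilon)C'$.

Such a $\lambda'$ is produced with probability at least $1-1/n$ by a procedure that samples from $\lambda$ and never looks at the channel.

Since all pairs are preserved, the theorem also applies to the multicast value $\min_t R_{st}$ over any set of destinations.

Say that the network has *depth at most $L$*, where $L\ge1$, if there is $h:V\to\{0,\dots,L\}$ such that $f(S)=0$ whenever $h(u)\ge h(v)$ for all $u\in S$ and $v\notin S$. This holds if every link between distinct nodes goes to a strictly higher level. Diamond networks have depth at most 2.

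**Theorem 2.** In a linking network of depth at most $L$, some schedule with $O(L^2\varepsilon^{-4}\log(1/\varepsilon))$ states attains $(1-\varepsilon)C'$.

The next corollary is in the constant-gap sense of [1].

**Corollary 3.** Consider a Gaussian network whose source has $m$ antennas, with $\sum_b|H_{ba}|^2\le\Gamma$ for every source antenna $a$. Let $B=\max\{2,\log_2(1+\Gamma)\}$. Then $O(B^4\log B\,\log^8n)$ states attain $C'-m$.

*Proof.* The cut $\{s\}$ and subadditivity give $C'\le mB$. Apply Theorem 1 with $\varepsilon=1/B$. ∎

This count is polylogarithmic if $\Gamma\le N^{O(1)}$. It is still $o(N)$ if $\log\Gamma\le N^{1/5}$.

**Proposition 4 (limits).**

(a) For every $N$ and $G$ there is a Gaussian diamond network, with a multi-antenna source, in which attaining $C'-G$ requires $N+1$ states. For every $N$ and $\varepsilon$ there is one in which attaining $(1-\varepsilon)C'$ requires more than $\frac12\min\{N+1,1/\varepsilon\}-2$ states.

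(b) The all-pairs conclusion of Theorem 1 can require $\log_2n$ states, even if $1-\varepsilon$ is replaced by any positive constant.

(c) If the channel may depend arbitrarily on the state, as [1, Theorem 1] permits, then $N+1$ states can be necessary for any positive rate.

So a bound below $N+1$ must involve both a relaxation of constant-gap optimality at all SNRs and a structural hypothesis such as ours. The dependence on $1/\varepsilon$ and $\log n$ in Theorem 1 is right up to the exponents.

**Outline.** We perturb $\lambda$ and sample states from the result. A union bound over cuts would need about $n$ samples, so we study the worst cut of the sample instead. Revealing one sampled state changes the conditional mean of this cut very little, except at a few nodes (Section 6). The perturbation lets us delete those nodes (Section 4). An inequality for submodular functions bounds the cost of the remaining change (Section 5).

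## 3. Preliminaries

By (L3), a linking function is submodular in each argument. Moreover, for $Z$ disjoint from $X$, the increment $r(X\cup Z,Y)-r(X,Y)$ is nonincreasing in $X$ and nondecreasing in $Y$ and $Z$. The axioms are symmetric in the two arguments.

Let $F$ be nondecreasing and submodular on an ordered set $U$, with $F(\emptyset)=0$. Put $F_v=F(U_{\le v})-F(U_{<v})\ge0$. Then
$$F(U)=\sum_{v\in U}F_v,\qquad F(X)\ge\sum_{v\in X}F_v\quad(X\subseteq U).\tag{1}$$
Suppose $U'\subseteq U$ and $W'\subseteq W$ are independent random sets that contain each element with probability at least $a$. Applying (1) in each argument, every linking function $\rho'$ satisfies
$$\mathbb E\,\rho'(U',W')\ge a^2\rho'(U,W).\tag{2}$$

A *cut function* is a nonnegative submodular function $g$ on subsets of $V$ with $g(\emptyset)=g(V)=0$. Both $f$ and $f_\sigma$ are cut functions. The Lovász extension of $g$ is
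$$\hat g(w)=\int_{\mathbb R}g(\{v:w(v)>\theta\})\,d\theta,\qquad w\in\mathbb R^V.$$
It is nonnegative, positively homogeneous, and unchanged when a constant is added to $w$. Also $\hat g(1_S)=g(S)$. It is convex [11], hence subadditive. Integrating the submodular inequality gives
$$\hat g(w\vee w')+\hat g(w\wedge w')\le\hat g(w)+\hat g(w'),\tag{3}$$
where $\vee$ and $\wedge$ are the pointwise maximum and minimum.

## 4. A perturbed schedule tolerates rare deletions

Fix $\lambda$ and put
$$p=\varepsilon/4,\qquad \delta=\frac{p^2}{200\ln(1/p)}.$$
Let $\mathsf u$ be the schedule in which each node independently transmits on all its antennas or listens on all of them, with probability $1/2$ each. Define a schedule $\mu$ by the following experiment.

1. Draw a state $\sigma_0$ from $(1-p)\lambda+p\,\mathsf u$.
2. Independently put each node in a set $E^+$ with probability $p$, in a set $E^-$ with probability $p$, and otherwise in neither.
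3. Reset the nodes of $E^+$ to transmit on all antennas and those of $E^-$ to listen on all antennas. Output the resulting state $\sigma$.

**Lemma 5.** Let $\sigma\mapsto D_\sigma\subseteq V$ be any map with $\mathbb P_{\sigma\sim\mu}(v\in D_\sigma)\le\delta$ for every $v$. Put
$$g_\sigma(S)=\rho_\sigma(S\setminus D_\sigma,\;\bar S\setminus D_\sigma).$$
Then $\mathbb E_{\sigma\sim\mu}\,g_\sigma(S)\ge(1-p)^3f_\lambda(S)$ for every $S$.

*Proof.* By monotonicity, $f_\sigma(S)\ge\rho_{\sigma_0}(S\setminus E^-,\bar S\setminus E^+)$. These two sets are independent of each other and of $\sigma_0$. By (2), $f_\mathsf u\ge f/4$, and steps 2 and 3 leave $\mathsf u$ invariant. Using (2) again for the part drawn from $\lambda$,
$$f_\mu(S)\ge(1-p)^3f_\lambda(S)+\tfrac p4f(S).$$
It therefore suffices to show that $\mathbb E[f_\sigma(S)-g_\sigma(S)]\le\frac p4f(S)$.

Write $D=D_\sigma$. By (L3),
$$f_\sigma(S)-g_\sigma(S)\le\big[f_\sigma(S)-\rho_\sigma(S\setminus D,\bar S)\big]+\big[f_\sigma(S)-\rho_\sigma(S,\bar S\setminus D)\big].\tag{4}$$
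We bound the first bracket. The second is symmetric, with $E^-$ in place of $E^+$.

Order $S$. For $v\in S$ and $E\subseteq V$ let
$$d_v(E)=\rho\big((S_{<v}\cap E)\cup\{v\},\bar S\big)-\rho(S_{<v}\cap E,\bar S).$$
This is nonnegative and nonincreasing in $E$. Since $A_{E^+}\subseteq\sigma$, the monotonicity of increments gives
$$\rho_\sigma(S_{\le v},\bar S)-\rho_\sigma(S_{<v},\bar S)\le d_v(E^+).$$
By (1), the first bracket in (4) is at most $\sum_{v\in S}1_{\{v\in D\}}\,d_v(E^+)$.

The set $D$ may be correlated with $E^+$. To handle this, let $q=\lceil\ln(1/\delta)\rceil$. Let $E_1,\dots,E_q$ be independent sets, each containing every node independently with probability $p/q$. Their union can be coupled to lie inside $E^+$. For $\theta\ge0$ put $\alpha=\mathbb P(d_v(E_1)>\theta)$. As $d_v$ is nonincreasing, $\mathbb P(d_v(E^+)>\theta)\le\alpha^q$. Hence
$$\mathbb P\big(v\in D,\ d_v(E^+)>\theta\big)\le\min\{\delta,\alpha^q\}\le\delta^{1-1/q}\alpha\le e\delta\alpha.$$
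Integrating over $\theta$ gives $\mathbb E[1_{\{v\in D\}}d_v(E^+)]\le e\delta\,\mathbb E\,d_v(E_1)$.

The variable $d_v(E_1)$ is independent of the event $v\in E_1$. Telescoping therefore gives
$$\frac pq\sum_{v\in S}\mathbb E\,d_v(E_1)=\mathbb E\,\rho(S\cap E_1,\bar S)\le f(S).$$
So (4) has expectation at most $(2eq\delta/p)f(S)$. Since $p\le1/8$, we have $q\le7\ln(1/p)$, and $2eq\delta/p\le14ep/200<p/4$. ∎

Each $g_\sigma$ is a cut function with $g_\sigma\le f_\sigma\le f$, and $\hat g_\sigma(w)$ does not depend on the values of $w$ on $D_\sigma$. For a given pair $s\neq t$ write
$$R'=(1-p)^3R_{st}(\lambda).$$
The set $\{w>\theta\}$ is an $s$–$t$ cut when $w(t)\le\theta<w(s)$. So Lemma 5 gives, for every vector $w$ **not depending on $\sigma$**,
$$\mathbb E_{\sigma\sim\mu}\,\hat g_\sigma(w)\ge R'\,\big(w(s)-w(t)\big).\tag{5}$$

## 5. An inequality for cut functions

The *atoms* of $S_1,\dots,S_m\subseteq V$ are the classes of nodes that no $S_i$ separates. The next proof adapts Razborov's random-function argument for submodular complexity measures [12]. The shift $\Lambda$ lets us pay only for the sets $S_i$, and not for their complements, whose values may be far larger.

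**Lemma 6.** Let $g$ be a cut function and $\Lambda=\sum_{i=1}^m1_{S_i}$. If $\phi:V\to[0,1]$ is constant on atoms, then
$$\hat g(\Lambda+\phi)\le4\sum_{i=1}^mg(S_i).$$

*Proof.* Let $\Lambda_i=\sum_{j\le i}1_{S_j}$. Let $\zeta_i$ assign an independent fair bit to each atom of $S_1,\dots,S_i$. We claim that
$$\mathbb E\,\hat g(\Lambda_i+\zeta_i)\le\sum_{j\le i}g(S_j).\tag{6}$$
For $i=0$ the function is constant and both sides vanish. For $i\ge1$ take independent copies $\zeta,\zeta'$ of $\zeta_{i-1}$, and put
$$w=\Lambda_{i-1}+\zeta+2\cdot1_{S_i}-1,\qquad w'=\Lambda_{i-1}+\zeta'.$$
Then $w\ge w'$ on $S_i$ and $w\le w'$ off $S_i$. Therefore
$$w\vee w'=\Lambda_i+\big(\zeta1_{S_i}+\zeta'1_{\bar S_i}\big),\qquad w\wedge w'=\Lambda_i-1+\big(\zeta'1_{S_i}+\zeta1_{\bar S_i}\big).$$
Both functions in parentheses are distributed as $\zeta_i$. By (3) and subadditivity,
$$2\,\mathbb E\,\hat g(\Lambda_i+\zeta_i)\le2\,\mathbb E\,\hat g(\Lambda_{i-1}+\zeta_{i-1})+2g(S_i).$$
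This proves (6).

Now let $Z$ be a union of atoms. Put $\zeta=\zeta_m$, and let $\zeta'$ equal $\zeta$ on $Z$ and $1-\zeta$ off $Z$. Then
$$1_Z=(\zeta\wedge\zeta')\vee\big((1-\zeta)\wedge(1-\zeta')\big).$$
Each of $\zeta,\zeta',1-\zeta,1-\zeta'$ is distributed as $\zeta_m$, and adding $\Lambda$ commutes with $\vee$ and $\wedge$. So (3), nonnegativity and (6) prove the lemma for $\phi=1_Z$. A general $\phi$ is a convex combination of such indicators. ∎

After rescaling, if $\phi$ is constant on atoms and $|\phi|\le a$, then
$$\hat g(2a\Lambda+\phi)\le8a\sum_{i=1}^mg(S_i).\tag{7}$$

**Lemma 7.** Let $\ell=\lceil\log_2n\rceil$. There is a schedule $\mathsf b$ with at most $2\ell$ states, independent of the channel, such that $f_{\mathsf b}(S)\ge f(S)/(8\ell)$ for all $S$.

*Proof.* Give the nodes distinct $\ell$-bit labels. Let $T_1,\dots,T_{2\ell}$ be the sets obtained by prescribing one bit. Let $\mathsf b$ choose $i$ uniformly and use the state $A_{T_i}$.

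Fix $S$ and put $g(T)=\rho(S\cap T,\bar S\setminus T)$. This is a cut function, with $g(S)=f(S)$ and $g(T_i)=f_{A_{T_i}}(S)$. The atoms of the $T_i$ are singletons, and $\sum_i1_{T_i}$ is constant. Lemma 6 with $\phi=1_S$ gives $f(S)\le4\sum_ig(T_i)=8\ell f_{\mathsf b}(S)$. ∎

## 6. The influence of one sample

Draw $\sigma_1,\dots,\sigma_k$ independently from $\mu$, and let $\mu_k$ be their empirical distribution. Let $\tau=\sigma_I$, where $I$ is an independent uniform index. Then $\tau\sim\mu$. For any set $S$ determined by the sample,
$$\mathbb E[f_\tau(S)\mid\sigma_1,\dots,\sigma_k]=f_{\mu_k}(S).\tag{8}$$

The following is a variant of the entropy proof of Chang's inequality [13].

**Lemma 8.** Let $\mathcal E$ be an event determined by the sample. Let $b,\eta\in(0,1]$, with $\mathbb P(\mathcal E)\le b$. Then
$$\mathbb P\Big(\big|\mathbb P(\mathcal E\mid\tau)-\mathbb P(\mathcal E)\big|>\eta b\Big)\le\frac{3\ln(e/b)}{k\eta^2}.$$

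*Proof.* We may assume $a=\mathbb P(\mathcal E)>0$. The law of the sample given $\mathcal E$ has relative entropy $\ln(1/a)$ from $\mu^{\otimes k}$. This is at least the sum of the relative entropies of its $k$ marginals from $\mu$. By convexity, the law of $\tau$ given $\mathcal E$ has relative entropy at most $\ln(1/a)/k$ from $\mu$. Its density is $\psi=\mathbb P(\mathcal E\mid\tau)/a$. So
$$\mathbb E\,\Phi(\psi)\le\frac{\ln(1/a)}k,\qquad\text{where }\Phi(x)=x\ln x-x+1\ge0.$$
The function $\Phi$ is convex, $\Phi(1)=0$, and $\Phi(1\pm\eta)\ge\eta^2/3$. Hence $\Phi(x)\ge\eta|x-1|/3$ whenever $|x-1|\ge\eta$.

On the event in the statement, $|\psi-1|>\eta b/a\ge\eta$, so $\Phi(\psi)\ge\eta^2b/(3a)$. Markov's inequality and $a\ln(1/a)\le b\ln(e/b)$ finish the proof. ∎

## 7. Proof of Theorem 2

Take $\lambda$ optimal, $\eta=p/(2L)$ and $k=\lceil3/(\eta^2\delta)\rceil$. Let $S$ be a minimum $s$–$t$ cut of $f_{\mu_k}$, chosen as a function of the sample. Put
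$$w(v)=\mathbb P(v\in S),\qquad w_\tau(v)=\mathbb P(v\in S\mid\tau),\qquad D_\tau=\{v:|w_\tau(v)-w(v)|>\eta\}.$$
Lemma 8 with $b=1$ gives $\mathbb P(v\in D_\tau)\le\delta$. Let $g_\tau$ be as in Lemma 5, and let $\phi_\tau$ be $w_\tau-w$ truncated to $[-\eta,\eta]$.

If $2\eta h-\phi_\tau$ is strictly larger at $u$ than at $v$, then $h(u)>h(v)-1$, so $h(u)\ge h(v)$. Thus $f$ vanishes on every upper level set of this function, and $\hat g_\tau(2\eta h-\phi_\tau)=0$. Since $w+\phi_\tau=w_\tau$ off $D_\tau$, subadditivity gives
$$\hat g_\tau(w+2\eta h)\le\hat g_\tau(w+\phi_\tau)=\hat g_\tau(w_\tau)\le\hat f_\tau(w_\tau).$$
We have $w(s)=1$ and $w(t)=0$. By (8), Jensen's inequality and (5),
$$\mathbb E\,R_{st}(\mu_k)=\mathbb E\,f_\tau(S)\ge\mathbb E\,\hat f_\tau(w_\tau)\ge R'(1-2\eta L)=(1-p)^4C'\ge(1-\varepsilon)C'.$$
Some sample attains at least the expectation, and $k=O(L^2\varepsilon^{-4}\log(1/\varepsilon))$. ∎

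## 8. Proof of Theorem 1

A general network has no level function $h$. We build a substitute from independent copies of the bad cut, by chaining over a hierarchy of random partitions.

**Proposition 9.** Let $0<\gamma\le1$, and put
$$J=\lfloor\log_2n\rfloor+2,\quad M=\lceil3\ln n\rceil,\quad\eta=\frac{\gamma}{64JM},\quad k=\left\lceil\frac{6J\ln(4en^4)}{\eta^2\delta}\right\rceil.$$
Fix $s\ne t$. With probability at least $1-n^{-3}$, every $s$–$t$ cut $S$ satisfies
$$f_{\mu_k}(S)+\gamma f(S)\ge R'.\tag{9}$$

*Proof.* Suppose the event $\mathcal B$ that (9) fails has probability $\beta_0>n^{-3}$. On $\mathcal B$, choose a violating cut $S$ as a function of the sample.

**Step 1: remove very rare separations.** While some pair $u,v$ satisfies
$$0<\mathbb P(\mathcal B\cap\{S\text{ separates }u,v\})<\beta_0/(2n),$$
remove this event from $\mathcal B$. Each removal strictly coarsens the partition of $V$ into classes that $S$ never separates on $\mathcal B$. So there are at most $n-1$ removals. The final event, still called $\mathcal B$, has probability $\beta\in[\beta_0/2,\beta_0]$.

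Let $\nu$ be the law of $S$ given $\mathcal B$, and put
$$\bar f=\mathbb E_\nu f(S),\qquad\Delta(u,v)=\nu(S\text{ separates }u,v).$$
Every nonzero value of $\Delta$ is at least $1/(2n)>2^{-J}$.

**Step 2: build the partitions.** Put $m_j=2^jM$ and draw $S_1,\dots,S_{m_J}$ independently from $\nu$. Let $\mathcal P_0=\{V\}$. For $1\le j\le J$, let $\mathcal P_j$ be the partition into atoms of $S_1,\dots,S_{m_j}$. Each partition refines the previous one. We want:

- (i) $\Delta(u,v)\le2^{-j}$ whenever $u,v$ lie in the same part of $\mathcal P_j$;
- (ii) $\sum_{j=1}^J2^{-j}\sum_{i\le m_j}f(S_i)\le2JM\bar f$.

Condition (i) is automatic for $j=0$. For $j\ge1$, a pair with $\Delta>2^{-j}$ stays together in $\mathcal P_j$ with probability at most $e^{-M}\le n^{-3}$. Since $J\le n+1$, (i) fails with probability at most $J\binom n2n^{-3}<1/2$. By Markov's inequality, (ii) fails with probability at most $1/2$.

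Fix cuts $S_i$ satisfying both conditions. From now on they are deterministic. Choose a representative in every part, and let $\pi_j(v)$ be the representative of the part of $\mathcal P_j$ containing $v$.

**Step 3: bound the fluctuations.** Put
$$w_\tau(v)=\frac{\mathbb P(\mathcal B,\ v\in S\mid\tau)}{\beta},\qquad w=\mathbb E\,w_\tau,\qquad\xi_\tau=w_\tau-w.$$
Then $w(s)=1$ and $w(t)=0$. Jensen's inequality, homogeneity and (8) give
$$\mathbb E\,\hat f_\tau(w_\tau)\le\frac{\mathbb E[1_{\mathcal B}f_\tau(S)]}{\beta}=\mathbb E[f_{\mu_k}(S)\mid\mathcal B].\tag{10}$$

With $\mathcal E_{uv}=\mathcal B\cap\{u\in S,\ v\notin S\}$, we have
$$w_\tau(u)-w_\tau(v)=\frac{\mathbb P(\mathcal E_{uv}\mid\tau)-\mathbb P(\mathcal E_{vu}\mid\tau)}{\beta}.\tag{11}$$
In particular, $\xi_\tau(u)=\xi_\tau(v)$ if $\Delta(u,v)=0$. By (i) and Step 1, $\Delta(v,\pi_J(v))=0$. Also $\pi_0$ is constant. Telescoping gives
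$$\xi_\tau=\text{constant}+\sum_{j=1}^J\chi_{\tau,j},\qquad\chi_{\tau,j}(v)=\xi_\tau(\pi_j(v))-\xi_\tau(\pi_{j-1}(v)),$$
where the constant may depend on $\tau$. The function $\chi_{\tau,j}$ is constant on the parts of $\mathcal P_j$.

The nodes $\pi_j(v)$ and $\pi_{j-1}(v)$ lie in one part of $\mathcal P_{j-1}$. By (i), for this pair both events in (11) have probability at most $b=\beta2^{1-j}$. Since $2^J\le4n$, we have $1/(4n^4)\le b\le1$. Put $a_j=4\eta2^{-j}$. Applying Lemma 8 to both events,
$$\mathbb P\big(|\chi_{\tau,j}(v)|>a_j\big)\le\frac{6\ln(4en^4)}{k\eta^2}\le\frac\delta J.$$
Hence the set
$$D_\tau=\{v:|\chi_{\tau,j}(v)|>a_j\text{ for some }j\}$$
satisfies the hypothesis of Lemma 5. Let $g_\tau$ be as in that lemma, and let $\phi_{\tau,j}$ be $\chi_{\tau,j}$ truncated to $[-a_j,a_j]$. Off $D_\tau$, the vectors $w_\tau$ and $w+\sum_j\phi_{\tau,j}$ differ by a constant. Therefore
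$$\hat g_\tau\Big(w+\sum_j\phi_{\tau,j}\Big)=\hat g_\tau(w_\tau)\le\hat f_\tau(w_\tau).\tag{12}$$

**Step 4: pass to a vector that does not depend on $\tau$.** Put
$$\Lambda^{(j)}=\sum_{i\le m_j}1_{S_i},\qquad w^*=w+\sum_{j=1}^J2a_j\Lambda^{(j)}.$$
Every $S_i$ is an $s$–$t$ cut, so $w^*(s)-w^*(t)\ge1$. By subadditivity, then (12), (7) and $g_\tau\le f$, and finally (ii),
$$\begin{aligned}
\hat g_\tau(w^*)&\le\hat g_\tau\Big(w+\sum_j\phi_{\tau,j}\Big)+\sum_j\hat g_\tau\big(2a_j\Lambda^{(j)}-\phi_{\tau,j}\big)\\
&\le\hat f_\tau(w_\tau)+\sum_j8a_j\sum_{i\le m_j}f(S_i)\\
&\le\hat f_\tau(w_\tau)+64\eta JM\bar f=\hat f_\tau(w_\tau)+\gamma\bar f.
\end{aligned}$$
Take expectations, using (5) on the left and (10) on the right:
$$R'\le\mathbb E\big[f_{\mu_k}(S)+\gamma f(S)\ \big|\ \mathcal B\big].$$
But $S$ violates (9) throughout $\mathcal B$. This is a contradiction. ∎

*Proof of Theorem 1.* Apply Proposition 9 with $\gamma=p/(8\ell)$. With probability at least $1-1/n$, (9) holds for all ordered pairs $(s,t)$. Put
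$$\lambda'=\frac{\mu_k+p\,\mathsf b}{1+p}.$$
By Lemma 7, every $s$–$t$ cut satisfies
$$f_{\lambda'}(S)\ge\frac{f_{\mu_k}(S)+\gamma f(S)}{1+p}\ge(1-p)^4R_{st}(\lambda)\ge(1-\varepsilon)R_{st}(\lambda).$$
Since $1/\eta=O(\varepsilon^{-1}\log^3n)$ and $1/\delta=O(\varepsilon^{-2}\log(1/\varepsilon))$, the number of states is at most
$$k+2\ell=O\big(\varepsilon^{-4}\log(1/\varepsilon)\log^8n\big).$$
Neither $\mu_k$ nor $\mathsf b$ uses the channel. ∎

## 9. Proof of Proposition 4

**(a)** The source has $N$ antennas, and all other nodes have one. Source antenna $i$ reaches only relay $i$, with SNR $2^K-1$. Each relay reaches only the destination, with SNR $2^{NK}-1$.

Let $T\subseteq[N]$ be the set of transmitting relays and $Q\subseteq[N]$ the set of relays on the source side. The cut value lies between $Kc_T(Q)$ and $Kc_T(Q)+\log_2N$, where
$$c_T(Q)=\big|[N]\setminus(Q\cup T)\big|+N\cdot1_{\{Q\cap T\ne\emptyset\}}.$$
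For a schedule, write $c=\min_Q\mathbb E\,c_T(Q)$. The uniform schedule on the $N+1$ states with $|T|\le1$ (the states studied in [5]) gives every $Q$ the value $c^*=N^2/(N+1)$. Hence $C'\ge Kc^*$.

For any schedule, the choices $Q=\emptyset$ and $Q=[N]$ give
$$c\le N-\mathbb E|T|,\qquad c\le N\,\mathbb P(T\ne\emptyset).\tag{13}$$
If $c\ge c^*$, then $\mathbb E|T|\le N/(N+1)\le\mathbb P(T\ne\emptyset)$. So $|T|\le1$ always, and $\mathbb P(T=\emptyset)=1/(N+1)$. If relay $i$ never transmitted, $Q=\{i\}$ would give $c\le N-1<c^*$. Thus all $N+1$ states are used.

By compactness, the maximum of $c$ over schedules with at most $N$ states is strictly below $c^*$. Letting $K\to\infty$ proves the first claim.

Now take states $T_1,\dots,T_k$ with weights $\lambda_j$, and put $y_j=\min\{|T_j|,N\lambda_j\}$. Let $Q$ be the complement of the union of those $T_j$ with $|T_j|\le N\lambda_j$. This choice gives $c\le\sum_jy_j$. By Cauchy–Schwarz,
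$$\mathbb E|T|=\sum_j\lambda_j|T_j|\ge\frac1N\sum_jy_j^2\ge\frac{c^2}{Nk}.$$
By (13), $x=c/N$ satisfies $x+x^2/k\le1$, which forces $x<1-1/(k+2)$.

If $k+2\le\frac12\min\{N+1,1/\varepsilon\}$, then $1/(k+2)\ge\varepsilon+1/(N+1)$. The maximum of $c$ over such schedules is then strictly below $(1-\varepsilon)c^*$. Taking $K$ large proves the second claim.

**(b)** Take single-antenna Gaussian nodes $1,\dots,n$ and $K\ge1$. For $u<v$, give the link $u\to v$ the SNR $2^{K^{v-u}}-1$. There are no other links. Then $R_{uv}(\mathsf u)\ge K^{v-u}/4$.

In a schedule $\lambda'$ with fewer than $\log_2n$ states, some two nodes $u<v$ have the same mode in every state. The link $u\to v$ is then never active. The only other links leaving $\{u\}\cup\{v+1,\dots,n\}$ go from $u$ to $u+1,\dots,v-1$. Hence
$$R_{uv}(\lambda')\le K^{v-u-1}+\log_2n.$$
The ratio $R_{uv}(\lambda')/R_{uv}(\mathsf u)$ is at most $4(1+\log_2n)/K$, which tends to 0 as $K\to\infty$.

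**(c)** Take a line $0\to1\to\dots\to N+1$ with independent uniform binary inputs. Let the link $i\to i+1$ be noiseless when the set of transmitting relays is exactly $\{i\}$ (empty for $i=0$), and let its output be constant otherwise. The channel is deterministic and has capacity at most one bit, so the hypotheses of [1, Theorem 1] hold.

The uniform schedule on these $N+1$ states has rate $1/(N+1)$. A schedule that omits the state belonging to link $i\to i+1$ gives the cut $\{0,\dots,i\}$ the value zero. ∎

## 10. Limitations

The constants and exponents are not optimized, and the bounds fall below $N+1$ only for very large $N$.

Theorem 1 compresses a given schedule; it does not find an optimal one. Applied to $\mathsf u$, which satisfies $f_\mathsf u\ge f/4$, it does give a channel-independent random schedule with polylogarithmically many states. With probability at least $1-1/n$, this schedule attains a fraction $(1-\varepsilon)/4$ of the full-duplex minimum cut.

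It remains open whether, for a single source–destination pair and unbounded depth, the number of states must grow with $N$ at all.
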